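\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Short circuit bases]{Short integral and totally unimodular\\
circuit bases are hard to find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that it is NP-hard to find a shortest integral circuit basis of
a graph, and that it is NP-hard to find a shortest totally unimodular
one. In fact neither length can be approximated within some constant
factor greater than $1$ unless P $=$ NP, even for unweighted simple
graphs. This determines the complexity of the two minimum cycle basis
problems left open in the survey \cite{survey}. Integral bases are of
interest because they are the bases on which the cycle formulation of
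periodic timetabling may be built. In the proofs, as in the work of
Fischer and Little \cite{FL}, a global condition on oriented circuits
is defeated by a small set of circuits whose incidence vectors satisfy
the wrong relation.
\end{abstract}

\section{Introduction}

Consider the three circuits of length $4$ in $K_4$, each with a sense
of traversal. Is every integer circulation in $K_4$ an integer
combination of them? They are linearly independent and $K_4$ has cycle
rank $3$, so every circulation is a rational combination of them. But
each edge lies on exactly two of the three. Hence half their sum is an
integer circulation, and the answer is no. In $K_4$ the defect is
easily avoided by using triangles. In this paper we show that in
general it is NP-hard to avoid such defects at least cost. (See
Theorems~\ref{integral} and~\ref{tu}.)

\medskip

The question comes from periodic timetabling. Liebchen and Peeters
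\cite{LP} showed that the cycle constraints of a periodic timetable
need only be imposed on an \emph{integral} basis of circuits, and short
bases give small integer programmes \cite{Li}. Circuit bases, or cycle
bases, were classified by Liebchen and Rizzi \cite{LR}. A shortest
basis can be found in polynomial time over $\mathbb{F}_2$ \cite{Ho} and
over $\mathbb{Q}$ \cite{KM}. It is NP-hard, and even APX-hard, to find
a shortest strictly fundamental basis \cite{DPK,GRA} or a shortest
weakly fundamental basis \cite{Ri}. Two classes lie between these
extremes: the integral bases and the totally unimodular bases. Their
complexity is posed as an open problem in \cite{survey}, and we know of
no earlier hardness result or polynomial algorithm for either class.

\medskip

Obstructions like ours occur in the work of Fischer and Little \cite{FL} on a
different question, that of orienting a graph so that its even circuits
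have prescribed clockwise parities. They show that this is impossible
precisely when some set of circuits is \emph{intractable}: the circuits
sum to zero modulo $2$, and a parity that is unaffected by
reorientation has the wrong value. They then locate such sets by
building the graph through successive arc adjunctions. The three
circuits above form one of their minimal examples. We borrow their
terminology, and build graphs in which obstructing sets
of circuits are placed where we want them. For integral bases we
work modulo many primes at once. For totally unimodular bases we
use a parity that does not depend on the senses of the circuits.

\medskip

Graphs are finite and simple. We write $VG$ and $EG$ for the vertex set
and the edge set of $G$. Let $G$ be connected and fix an orientation of
it. The integer circulations form a lattice
$\Lambda(G)\subseteq\mathbb{Z}^{EG}$ of rank
$\nu(G)=|EG|-|VG|+1$. Every circuit is given a sense and is identified
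with the circulation that is $1$ on the edges it traverses forwards,
$-1$ on those it traverses backwards and $0$ elsewhere. We write $xyz$
for the triangle with the sense $x\to y\to z\to x$.

\begin{defi}
A \emph{circuit basis} of $G$ is a set of $\nu(G)$ circuits that are
linearly independent over $\mathbb{Q}$. Its \emph{length} is the sum of
the lengths of its circuits. It is \emph{integral} if it generates
$\Lambda(G)$ over $\mathbb{Z}$. It is \emph{totally unimodular} if
every square submatrix of the matrix having its circuits as rows has
determinant $0$, $1$ or $-1$.
\end{defi}

These properties depend neither on the orientation nor on the senses.
The fundamental circuits of a spanning tree have both properties, so
the two minimisation problems are always feasible. The obstructions
that we use are the following.

\begin{defi}
(1) Let $p$ be a prime. A set of circuits of $G$ is
\emph{$p$-intractable} if some integer combination of them, with
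coefficients not all divisible by $p$, belongs to $p\Lambda(G)$.

(2) Let $C_1,\dots,C_k$ be distinct circuits and $e_1,\dots,e_k$
distinct edges, where $k\ge2$ and indices are read modulo $k$. Suppose
that each $e_i$ lies on $C_i$ and $C_{i+1}$ but on no other $C_j$. Call
$e_i$ \emph{agreeing} if $C_i$ and $C_{i+1}$ traverse it in the same
direction. If an odd number of the $e_i$ are agreeing, then the set
$\{C_1,\dots,C_k\}$ is said to be \emph{one-sided}.
\end{defi}

Reversing one circuit changes the status of exactly two of the edges
$e_i$, and so the parity in (2) is independent of the senses. One-sided
sets are a familiar obstruction to total unimodularity. They violate
Camion's criterion \cite{Ca}, and for triangles they are the M\"obius
strips considered in \cite{DHK}.

\begin{lem}
\label{obstruction}
(1) A $\mathbb{Z}$-basis of $\Lambda(G)$ includes no $p$-intractable
set of circuits, for any prime $p$.

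(2) A totally unimodular circuit basis includes no one-sided set.
\end{lem}

{\it Proof.} (1) All the coordinates of an element of $p\Lambda(G)$
with respect to a $\mathbb{Z}$-basis are divisible by $p$.

\smallskip

(2) Reverse $C_2,\dots,C_k$ in turn, where necessary, so that none of
$e_1,\dots,e_{k-1}$ is agreeing. Then $e_k$ is agreeing. In the
submatrix with rows $C_1,\dots,C_k$ and columns $e_1,\dots,e_k$,
replace the last row by the sum of all the rows. The new row is
$(0,\dots,0,\pm2)$, and the first $k-1$ rows and columns form a
triangular matrix with diagonal entries $\pm1$. The determinant is
therefore $\pm2$. \qed

\medskip

A graph $G$ is obtained from a connected subgraph $H$ by an \emph{arc
adjunction} if $G=H\cup P$, where $P$ is a path that joins two distinct
vertices of $H$ and has no edge and no inner vertex in $H$.

\begin{lem}
\label{arc}
Let $G$ be obtained from $H$ by the adjunction of an arc $P$, and let
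$C$ be a circuit that includes $P$. Then
$\Lambda(G)=\Lambda(H)\oplus\mathbb{Z}C$.
\end{lem}

{\it Proof.} A circulation has constant value along $P$. Hence there is
exactly one integer multiple of $C$ whose subtraction makes it vanish
on $P$. \qed

\medskip

We can now state our two theorems. In the first, the members of a
$\mathbb{Z}$-basis are not required to be circuits.

\begin{theo}
\label{integral}
There is a constant $\varepsilon>0$ with the following property. Given
a connected graph $G$ whose triangles generate $\Lambda(G)$, it is
NP-hard to distinguish between these two cases:

(a) $G$ has an integral circuit basis consisting of triangles;

(b) every $\mathbb{Z}$-basis of $\Lambda(G)$ has at least
$\varepsilon\nu(G)$ members that are not triangles.
\end{theo}

\begin{theo}
\label{tu}
There is a constant $\delta>0$ such that it is NP-hard to approximate,
within a factor $1+\delta$, the minimum length of a totally unimodular
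circuit basis of a connected graph.
\end{theo}

Theorem~\ref{integral} has the following consequences.

\begin{cor}
It is NP-complete to decide whether a connected graph has an integral
circuit basis consisting of triangles. It is also NP-complete to decide
whether one of its shortest circuit bases is integral.
\end{cor}

{\it Proof.} A circuit basis is integral if and only if its submatrix
on the edges outside a spanning tree has determinant $\pm1$, and the
length of a shortest circuit basis can be computed in polynomial time
\cite{KM}. Thus both problems are in NP. If the triangles generate
$\Lambda(G)$, then the shortest circuit bases are those that consist of
triangles. Hence Theorem~\ref{integral} applies to both problems. \qed

\begin{cor}
\label{cubic}
There is a constant $\delta>0$ such that it is NP-hard to approximate
the minimum length of an integral circuit basis within a factor
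$1+\delta$, even for graphs of maximum degree $3$.
\end{cor}

{\it Proof.} Let $G$ be as in Theorem~\ref{integral}, and put $m=|EG|$
and $\nu=\nu(G)$. Replace each vertex of degree $d$ by a path with $d$
vertices, each of which receives one of the incident edges. Then
replace each original edge by a path of length $m^2$. The resulting
graph $G'$ has maximum degree at most $3$, and reading off the values
on the long paths gives an isomorphism from $\Lambda(G')$ onto
$\Lambda(G)$.

Each triangle of $G$ corresponds to a circuit of $G'$ of length at most
$3m^2+2m$. So in case (a) the graph $G'$ has an integral basis of
length at most $(3m^2+2m)\nu$. A member of a $\mathbb{Z}$-basis of
$\Lambda(G)$ is either a triangle or non-zero on at least four edges.
So in case (b) every integral basis of $G'$ has length at least
$(3+\varepsilon)m^2\nu$. The ratio of these bounds tends to
$1+\varepsilon/3$ as $m$ grows. \qed

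\begin{rem}
Some authors admit all circulations with values in $\{0,1,-1\}$ as
members of a cycle basis. Our upper bounds use only circuits and our
lower bounds hold for these circulations too, so the results are valid
under either convention. The constants that we obtain are small. We do
not decide whether either problem admits a constant factor
approximation.
\end{rem}

\section{Triangles with prescribed sums}

In this section we prepare the two tools for Theorem~\ref{integral}.
The first turns a list of integer vectors into a graph in which each
vector is the sum of its own family of triangles. The construction is a
triangulated form of the usual complex of a group presentation.

\begin{lem}
\label{discs}
Let $X$ be a finite set, and let $\rho_1,\dots,\rho_r$ be non-zero
vectors in $\mathbb{Z}^X$. Put $k_j=4\sum_{w\in X}|\rho_j(w)|$. In time
polynomial in $|X|+\sum_jk_j$ one can construct a connected graph $G$,
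circuits $L_w$ for $w\in X$, and a partition of the set of all
triangles of $G$ into classes $\mathcal D_1,\dots,\mathcal D_r$, with
the following properties.

(1) The class $\mathcal D_j$ has $3k_j$ members, and with suitable
senses their sum is $\sum_w\rho_j(w)L_w$.

(2) If any one triangle is removed from each class, then the remaining
triangles and the circuits $L_w$ form an integral circuit basis. In
particular
$$
\nu(G)=|X|+\sum_{j=1}^r(3k_j-1).
$$
\end{lem}

{\it Proof.} Let $G_0$ be the union of circuits $L_w$ of length $4$
which share one vertex $o$ and are otherwise disjoint. They form an
integral basis of $G_0$.

Fix $j$ and write $k=k_j$. Starting at $o$, traverse each $L_w$ in turn
$|\rho_j(w)|$ times, forwards if $\rho_j(w)>0$ and backwards otherwise.
This gives a closed walk $x_0,x_1,\dots,x_{k-1},x_0$. Indices are read
modulo $k$. Note that $x_{i-1}$, $x_i$ and $x_{i+1}$ are distinct for
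every $i$. Add new vertices $y_0,\dots,y_{k-1},z$, and join each $y_i$
to $x_i$, $x_{i+1}$, $y_{i+1}$ and $z$. Let $\mathcal D_j$ consist of
the triangles
$$
x_ix_{i+1}y_i,\qquad x_iy_iy_{i-1},\qquad y_{i-1}y_iz
\qquad(0\le i<k).
$$
Do this for every $j$, using different new vertices each time, and call
the result $G$.

We check that $G$ has no further triangles. There are none in $G_0$,
and a triangle through $z$ passes through some $y_i$. The neighbours of
$y_i$ are $x_i$, $x_{i+1}$, $y_{i+1}$, $z$ and $y_{i-1}$. In this order
they form a circuit of length $5$, which has no chord because
$x_{i-1}\ne x_{i+1}$, $x_i\ne x_{i+2}$ and $k\ge4$. The five triangles
through $y_i$ all belong to $\mathcal D_j$.

Each edge added for the index $j$ lies on two triangles of
$\mathcal D_j$, and they traverse it in opposite directions. What
remains of their sum is the closed walk. This proves (1).

The new edges can be added by $3k-1$ arc adjunctions. First adjoin the
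$k$ paths $x_i,y_i,x_{i+1}$, then the $k$ edges $y_{i-1}y_i$, then the
path $y_0,z,y_1$ and finally the edges $zy_2,\dots,zy_{k-1}$. Each arc
completes a triangle of $\mathcal D_j$, and in this way we may use
every triangle of the class except $y_{k-1}y_0z$. By Lemma~\ref{arc},
statement (2) holds when this triangle is the one removed from each
class. By (1), any triangle of $\mathcal D_j$ is an integer combination
of the others and the circuits $L_w$. Therefore every choice of removed
triangles leaves a generating set of the same size, and (2) follows.
\qed

\medskip

The second tool supplies bases of $\mathbb{Z}^3$ any two of which are
in conflict in every possible way. Let $u_1,u_2,u_3$ be the unit
vectors of $\mathbb{Z}^3$.

\begin{lem}
\label{matrices}
For every positive integer $c$ there are integer $3\times3$ matrices
$U_1,\dots,U_c$ of determinant $1$ with the following property.
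Whenever $1\le\kappa<\lambda\le c$ and $i,j,s\in\{1,2,3\}$, there is a
prime $p$ such that row $i$ of $U_\kappa$ and row $j$ of $U_\lambda$
are both congruent to $u_s$ modulo $p$.
\end{lem}

{\it Proof.} Assign distinct primes to the tuples
$(\kappa,\lambda,i,j,s)$. For a fixed matrix, each of these primes then
imposes at most one condition, which prescribes one row to be a unit
vector. Such a condition is met by the matrix of an even permutation.
It is therefore enough to show that, given distinct primes
$p_1,\dots,p_h$ and matrices $M_l\in SL_3(\mathbb{F}_{p_l})$, some
matrix in $SL_3(\mathbb{Z})$ reduces to $M_l$ modulo $p_l$ for all $l$.

By Gaussian elimination, $M_l$ is a product of matrices that differ
from the identity in one off-diagonal entry. Lift each such entry to an
integer divisible by all the other primes. The product of the lifted
matrices is congruent to $M_l$ modulo $p_l$ and to the identity modulo
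the other primes. Now multiply the $h$ products together. \qed

\section{Proof of Theorem~\ref{integral}}

An instance of three-dimensional matching consists of disjoint sets
$X_1,X_2,X_3$ of the same size $q$ and a set
$T\subseteq X_1\times X_2\times X_3$ of triples. Let $\mu(T)$ be the
maximum number of pairwise disjoint triples in $T$. We need the
following theorem of Petrank.

\begin{theo}
\label{petrank}
\cite{Pe} There are constants $B$ and $\varepsilon_0>0$ such that, for
instances in which each element lies in at most $B$ triples, it is
NP-hard to distinguish between $\mu(T)=q$ and
$\mu(T)\le(1-\varepsilon_0)q$.
\end{theo}

Throughout this section we fix such an instance and put
$X=X_1\cup X_2\cup X_3$. We may assume that every element lies in some
triple, for otherwise it is evident that $\mu(T)<q$. Each triple meets
fewer than $3B$ others. Hence we can colour the triples greedily with
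$c=3B$ colours so that intersecting triples have different colours.
Take $U_1,\dots,U_c$ from Lemma~\ref{matrices}. These matrices do not
depend on the instance. Let $A$ be the largest absolute value of their
entries.

For a triple $t=(t_1,t_2,t_3)$ of colour $\kappa$ and for
$i\in\{1,2,3\}$, let $\rho_{t,i}\in\mathbb{Z}^X$ be the vector whose
coordinates at $t_1,t_2,t_3$ are given by row $i$ of $U_\kappa$ and
whose other coordinates are $0$. Apply Lemma~\ref{discs} to these
vectors. Let $G$ be the resulting graph and $\mathcal D_{t,i}$ the
class belonging to $\rho_{t,i}$. There are at most $3Bq$ classes, each
with at most $36A$ members. Thus $G$ is constructed in polynomial time,
and
\begin{equation}
\label{size}
\nu(G)\le Kq,\qquad\text{where } K=3+108AB.
\end{equation}

Since $U_\kappa$ has an integer inverse, Lemma~\ref{discs}(1) shows
that $L_{t_1}$, $L_{t_2}$ and $L_{t_3}$ are integer combinations of the
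triangles in $\mathcal D_{t,1}\cup\mathcal D_{t,2}\cup\mathcal D_{t,3}$.
By Lemma~\ref{discs}(2) the triangles of $G$ therefore generate
$\Lambda(G)$. The same observation deals with the case of a perfect
matching.

\begin{lem}
\label{yes}
If $\mu(T)=q$, then $G$ has an integral circuit basis consisting of
triangles.
\end{lem}

{\it Proof.} Let $M$ be a set of $q$ disjoint triples. Take all the
triangles of $\mathcal D_{t,i}$ if $t\in M$, and all but one of them if
$t\notin M$. As $3|M|=|X|$, we have taken exactly $\nu(G)$ triangles.
They generate every $L_w$, because $M$ covers $X$. By
Lemma~\ref{discs}(2) they generate $\Lambda(G)$. \qed

\medskip

Next we use the intractable sets that Lemma~\ref{matrices} has put into
$G$.

\begin{lem}
\label{no}
Every $\mathbb{Z}$-basis $\mathcal B$ of $\Lambda(G)$ has at least
$3(q-\mu(T))$ members that are not triangles.
\end{lem}

{\it Proof.} After changing signs we may assume that the triangles in
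$\mathcal B$ have the senses of Lemma~\ref{discs}(1). Call a class
\emph{full} if it is included in $\mathcal B$.

Suppose that $\mathcal D_{t,i}$ and $\mathcal D_{t',j}$ are both full,
where $t$ and $t'$ are distinct triples with a common element
$w\in X_s$. Then $t$ and $t'$ have different colours. By
Lemma~\ref{matrices} there is a prime $p$ modulo which both
$\rho_{t,i}$ and $\rho_{t',j}$ are congruent to the unit vector at $w$.
Hence the sum of the triangles in $\mathcal D_{t,i}$, minus the sum of
those in $\mathcal D_{t',j}$, lies in $p\Lambda(G)$. The two classes
are disjoint, and so their union is $p$-intractable. This contradicts
Lemma~\ref{obstruction}(1).

Consequently the triples that have a full class are pairwise disjoint,
and there are at most $3\mu(T)$ full classes. By the formula in
Lemma~\ref{discs}(2), the number of triangles in $\mathcal B$ is at
most $\nu(G)-3q+3\mu(T)$. \qed

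\medskip

If $\mu(T)=q$, then $G$ satisfies (a) by Lemma~\ref{yes}. If
$\mu(T)\le(1-\varepsilon_0)q$, then Lemma~\ref{no} and \eqref{size}
show that $G$ satisfies (b) with $\varepsilon=3\varepsilon_0/K$. Thus
Theorem~\ref{integral} follows from Theorem~\ref{petrank}.

\section{Proof of Theorem~\ref{tu}}

The bases of Lemma~\ref{yes} need not be totally unimodular, and so a
second construction is required. Let $\alpha(H)$ denote the maximum
size of an independent set of vertices in $H$. We use the following
theorem of Berman and Karpinski.

\begin{theo}
\label{bk}
\cite{BK} There is a constant $\varepsilon_1>0$ such that, for graphs
$H$ of maximum degree at most $3$, it is NP-hard to approximate
$\alpha(H)$ with additive error at most $\varepsilon_1|VH|$.
\end{theo}

Subdividing an edge twice increases $\alpha$ by exactly $1$ \cite{Po}.
If this is done to every edge, then the graph becomes triangle-free and
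the number of vertices grows by a factor of at most $4$. Hence
Theorem~\ref{bk} also holds for triangle-free graphs, with
$\varepsilon_1/4$ in place of $\varepsilon_1$. From now on $H$ is a
triangle-free graph of maximum degree at most $3$, with $n$ vertices
and $m$ edges.

\medskip

We first construct a graph $F\supseteq H$ whose edges are of two kinds,
called \emph{legs} and \emph{chords}.
\begin{itemize}
\item The edges of $H$ are legs. For each $v\in VH$ add new vertices
$v'$ and $v''$ and the legs $vv'$ and $v'v''$.
\item For each $v\in VH$ add the chord $vv''$, and add a chord $v'u$
for each neighbour $u$ of $v$ in $H$.
\item For each leg $xy$ that is an edge of $H$ or has the form $vv'$,
add a path of length $3$ from $x$ to $y$ through two new vertices. We
call it the \emph{bypass} of $xy$. Its three edges are legs.
\end{itemize}
There are $4m+5n$ legs and $2m+n$ chords.

No triangle passes through an inner vertex of a bypass, and $H$ has no
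triangles. Inspecting the neighbours of $v'$ and $v''$, we see that the
triangles of $F$ are precisely
$$
T_v=v'vv''\quad(v\in VH)\qquad\text{and}\qquad
T_{v,u}=vv'u\quad(v\in VH,\ vu\in EH).
$$
We call them \emph{outer} triangles. Each has two legs and one chord,
and each chord lies on exactly one of them. The common end of the two
legs is the \emph{apex}. Thus $T_v$ has apex $v'$ and $T_{v,u}$ has
apex $v$.

Two outer triangles \emph{conflict} if they share a leg and have
different apices. The conflicting pairs are $\{T_v,T_{v,u}\}$ and
$\{T_{v,u},T_{u,v}\}$, and in both cases the shared leg has a bypass.
The graph of conflicts is obtained from $H$ by subdividing every edge
twice. Therefore the maximum size of a conflict-free set of outer
triangles is
$$
\beta=\alpha(H)+m.
$$

Now form $G$ by joining a new vertex $o$ to every vertex of $F$. The
new edges are called \emph{spokes}. For $xy\in EF$ the triangle $oxy$
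is called the \emph{cone} over $xy$. The spokes form a spanning tree,
and so $\nu(G)=|EF|$. Every triangle of $G$ is a cone or an outer
triangle.

Give weight $12$ to each spoke, $11$ to each leg and $22$ to each
chord. Then the cone over a leg has weight $35$, the cone over a chord
has weight $46$, and an outer triangle has weight $44$. The total
weight of all the cones is
$$
W=35(4m+5n)+46(2m+n)=232m+221n.
$$
Thus we save $2$ whenever we replace the cone over a chord by the outer
triangle through that chord. Our first lemma shows that such
replacements preserve total unimodularity as long as there is no
conflict.

\begin{lem}
\label{upper}
$G$ has a totally unimodular circuit basis of weight $W-2\beta$.
\end{lem}

{\it Proof.} Let $\mathcal I$ be a conflict-free set of $\beta$ outer
triangles. Let $\mathcal B$ consist of $\mathcal I$, the cones over all
legs, and the cones over those chords that lie on no member of
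$\mathcal I$. Then $\mathcal B$ has $|EF|$ members and weight
$W-2\beta$. Each chord lies on exactly one member of $\mathcal B$, and
the members without a chord are cones over distinct legs. Hence
$\mathcal B$ is a circuit basis.

The column of a chord has a single non-zero entry, so it suffices to
prove total unimodularity after these columns have been deleted. Choose
one end of each leg as its \emph{owner}, in such a way that both legs
of each member of $\mathcal I$ are owned by its apex. This is possible
because $\mathcal I$ is conflict-free. Direct the spokes away from $o$
and each leg away from its owner.

Define a directed tree $R$ as follows. It has a root $o$ and, for each
$x\in VF$, an edge from $o$ to $x$, which represents the spoke $ox$.
For each leg $e$ it has an edge from the owner of $e$ to a new leaf
$[e]$, which represents $e$. With the chords deleted, each row of our
matrix is, up to sign, the signed incidence vector of a path in $R$:
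\begin{itemize}
\item the cone over a leg $xy$ owned by $x$ gives the path
$y,o,x,[xy]$;
\item the cone over a chord $xy$ gives the path $y,o,x$;
\item a member of $\mathcal I$ with apex $x$ and legs $xy$ and $xs$
gives the path $[xy],x,[xs]$.
\end{itemize}
The matrix is thus the transpose of a network matrix, and network
matrices are totally unimodular by a theorem of Tutte
\cite[Section 19.3]{Sch}. \qed

\medskip

A conflict, on the other hand, produces a one-sided set. Let
$\mathcal B$ be a totally unimodular circuit basis of $G$. Call an
outer triangle in $\mathcal B$ \emph{supported} if $\mathcal B$
contains the cones over its two legs and over all the edges of any
bypasses of these legs.

\begin{lem}
\label{conflict}
No two supported triangles conflict.
\end{lem}

{\it Proof.} Suppose that two supported triangles share the leg $xy$,
that the first has apex $x$ and third vertex $s$, and that the second
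has apex $y$ and third vertex $t$. Let $x,a,b,y$ be the bypass of $xy$.
Then $\mathcal B$ contains, up to sense, the seven triangles
$$
xsy,\quad osx,\quad oxa,\quad oab,\quad oby,\quad oyt,\quad tyx.
$$
Cyclically consecutive members of this list share the edges
$$
xs,\quad ox,\quad oa,\quad ob,\quad oy,\quad yt,\quad xy,
$$
respectively, and each of these edges lies on no other member. With the
senses shown, each of the first six edges is traversed once in each
direction, whereas the last is traversed twice from $y$ to $x$. So the
seven triangles form a one-sided set, contrary to
Lemma~\ref{obstruction}(2). \qed

\medskip

It remains to show that nothing is gained by omitting cones in order to
escape Lemma~\ref{conflict}.

\begin{lem}
\label{lower}
Every totally unimodular circuit basis $\mathcal B$ of $G$ has weight
at least $W-2\beta$.
\end{lem}

{\it Proof.} Let $j$ be the number of legs whose cones are not in
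$\mathcal B$, and let $r$ be the number of members of $\mathcal B$ that
are not triangles. Each chord lies on exactly two triangles of $G$, a
cone and an outer triangle. Let $a$ be the number of chords for which
only the outer triangle is in $\mathcal B$. Let $b$ be the number for
which both are in $\mathcal B$, and $z$ the number for which neither
is. Since $|\mathcal B|=|EF|$,
\begin{equation}
\label{count}
b+r=j+z.
\end{equation}

A leg lies on at most four outer triangles, because $H$ has maximum
degree at most $3$. An edge of a bypass lies on none and belongs to the
bypass of just one leg. Hence each missing cone over a leg prevents at
most four outer triangles from being supported. By
Lemma~\ref{conflict},
\begin{equation}
\label{gain}
a\le\beta+4j.
\end{equation}

The triangles in $\mathcal B$ have total weight $W-35j-2a+44b-46z$. Any
other member has at least four edges, so that its weight is at least
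$44$ plus $11$ for each of its chords. Each of the $z$ chords counted
above lies on a circuit of $G$, hence on a member of $\mathcal B$, and
that member is not a triangle. The members that are not triangles
therefore have total weight at least $44r+11z$. By \eqref{count} and
\eqref{gain}, the weight of $\mathcal B$ is at least
\begin{align*}
W-2a-35(j+z)+44(b+r)&=W-2a+9(j+z)\\
&\ge W-2\beta+j+9z,
\end{align*}
and the assertion follows. \qed

\medskip

Finally, replace each edge of $G$ by a path whose length is the weight
of that edge. The result is an unweighted simple graph $G'$ of size
$O(n)$. Its circuits correspond to those of $G$, weights become
lengths, and the matrix of a circuit basis changes only by the
repetition of columns, which does not affect total unimodularity. By
Lemmas~\ref{upper} and~\ref{lower}, the minimum length of a totally
unimodular circuit basis of $G'$ is
$$
W-2\beta=230m+221n-2\alpha(H).
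$$
This number is at most $566n$, since $m\le3n/2$. An approximation of it
within a factor $1+\delta$ therefore determines $\alpha(H)$ with
additive error at most $283\delta n$. For $283\delta\le\varepsilon_1/4$
this is NP-hard, and Theorem~\ref{tu} is proved.

\begin{thebibliography}{99}

\bibitem{BK} P. Berman and M. Karpinski, On some tighter
inapproximability results, \emph{Automata, Languages and Programming
(ICALP 1999)}, Lecture Notes in Comput. Sci. 1644, 200--209.

\bibitem{Ca} P. Camion, Characterization of totally unimodular
matrices, \emph{Proc. Amer. Math. Soc.} 16 (1965), 1068--1073.

\bibitem{DPK} N. Deo, G. M. Prabhu and M. S. Krishnamoorthy, Algorithms
for generating fundamental cycles in a graph, \emph{ACM Trans. Math.
Software} 8 (1982), 26--42.

\bibitem{DHK} T. K. Dey, A. N. Hirani and B. Krishnamoorthy, Optimal
homologous cycles, total unimodularity, and linear programming,
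\emph{SIAM J. Comput.} 40 (2011), 1026--1044.

\bibitem{FL} I. Fischer and C. H. C. Little, Even circuits of
prescribed clockwise parity, \emph{Electron. J. Combin.} 10 (2003),
R45.

\bibitem{GRA} G. Galbiati, R. Rizzi and E. Amaldi, On the
approximability of the minimum strictly fundamental cycle basis
problem, \emph{Discrete Appl. Math.} 159 (2011), 187--200.

\bibitem{Ho} J. D. Horton, A polynomial-time algorithm to find the
shortest cycle basis of a graph, \emph{SIAM J. Comput.} 16 (1987),
358--366.

\bibitem{survey} T. Kavitha, C. Liebchen, K. Mehlhorn, D. Michail,
R. Rizzi, T. Ueckerdt and K. A. Zweig, Cycle bases in graphs:
characterization, algorithms, complexity, and applications,
\emph{Comput. Sci. Rev.} 3 (2009), 199--243.

\bibitem{KM} T. Kavitha and K. Mehlhorn, Algorithms to compute minimum
cycle basis in directed graphs, \emph{Theory Comput. Syst.} 40 (2007),
485--505.

\bibitem{Li} C. Liebchen, Finding short integral cycle bases for cyclic
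timetabling, \emph{Algorithms (ESA 2003)}, Lecture Notes in Comput.
Sci. 2832, 715--726.

\bibitem{LP} C. Liebchen and L. Peeters, Integral cycle bases for
cyclic timetabling, \emph{Discrete Optim.} 6 (2009), 98--109.

\bibitem{LR} C. Liebchen and R. Rizzi, Classes of cycle bases,
\emph{Discrete Appl. Math.} 155 (2007), 337--355.

\bibitem{Pe} E. Petrank, The hardness of approximation: gap location,
\emph{Comput. Complexity} 4 (1994), 133--157.

\bibitem{Po} S. Poljak, A note on stable sets and colorings of graphs,
\emph{Comment. Math. Univ. Carolinae} 15 (1974), 307--309.

\bibitem{Ri} R. Rizzi, Minimum weakly fundamental cycle bases are hard
to find, \emph{Algorithmica} 53 (2009), 402--424.

\bibitem{Sch} A. Schrijver, \emph{Theory of Linear and Integer
Programming}, Wiley, Chichester, 1986.

\end{thebibliography}

\end{document}
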